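\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[A short proof for finite-mode 3D Euler flows]
{A short proof of the classification of three-dimensional Euler flows with finitely many Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beltrami flows with finitely many Fourier modes are a standard ingredient in the construction of rough Euler flows.
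Kishimoto and Yoneda showed that, up to a Galilean transformation, the only other finite-mode solutions of the 3D Euler equations are certain explicit stationary flows depending on at most two variables.
In this paper, we give a short and self-contained proof of their full classification.
The new point is to maximize the dot product over a suitable set of pairs of frequencies.
This reduces the 3D case to finding a single Beltrami mode of maximal wavenumber, and it yields the 2D theorem of Elgindi, Hu and \v{S}ver\'ak without convex hulls.
\end{abstract}

\maketitle

\section{Introduction}

Finite sums of Beltrami waves are the building blocks from which De Lellis and Sz\'ekelyhidi \cite{DS} constructed continuous Euler flows that dissipate energy.
One would like to know what else is available:

\begin{quotation}
\begin{center}
``Which Euler flows keep their frequencies in a fixed finite set?''
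\end{center}
\end{quotation}

Elgindi, Hu and \v{S}ver\'ak \cite{EHS} settled this question in 2D while studying partially damped fluids.
(The flows they found have recently reappeared in Liu's classification of invariant Gaussian measures \cite{L}.)
Kishimoto and Yoneda \cite{KY} settled it in 3D.
Theirs is the only proof of the 3D result known to us, and our purpose is to give a simpler one.
We begin with the precise formulation.

Consider the Euler equations on $\R^3$,
\begin{equation}\label{Euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ and $p$ are trigonometric polynomials in $x$.
By this we mean finite sums $f=\sum_nf_ne^{in\cdot x}$ with arbitrary $n\in\R^3$; no periodicity is assumed.
We write $\spec f=\{n:f_n\neq0\}$ for the set of frequencies of $f$ and $\langle f\rangle=f_0$ for its mean.
The dot product is extended bilinearly to $\C^3$.

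The mean of $u$ is conserved, and a Galilean transformation makes it zero.
The Helmholtz projection $\HP$ then turns \eqref{Euler} into
\begin{equation}\label{E}
\partial_tu+N(u)=0,\qquad N(u):=\HP\big[(u\cdot\nabla)u\big].
\end{equation}
Here $N(u)_0=0$, and for $k\neq0$
\begin{equation}\label{N}
N(u)_k=i\sum_{\substack{\{n,m\}\subset\spec u\\ n+m=k}}\HP_k\big[(u_n\cdot m)u_m+(u_m\cdot n)u_n\big],
\end{equation}
where $\HP_k$ is the orthogonal projection onto $k^\perp$ and the pairs are unordered.
Parallel frequencies contribute nothing, since for them $u_n\cdot m=u_m\cdot n=0$.

\begin{defn}
We write $\cH$ for the space of real, divergence-free, mean-zero vector fields on $\R^3$ that are trigonometric polynomials.
For an open interval $I$, the space $\cH_I$ consists of the maps $u:I\to\cH$ whose \emph{Fourier support} $S=\bigcup_{t\in I}\spec u(t)$ is finite.
A field $u\in\cH$ is a \emph{Beltrami flow} if $\nabla\times u=\mu u$ for a constant $\mu$.
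\end{defn}

Since $u_{-n}=\overline{u_n}$, the Fourier support is symmetric: $S=-S$.
The 2D result reads as follows; it will be reproved in Section~\ref{sec:2D}.

\begin{thm}[{\cite[Theorem~5.1]{EHS}}]\label{thm:2D}
A real, mean-zero 2D Euler flow with finite Fourier support is stationary, and its frequencies lie on one line through the origin or on one circle about the origin.
\end{thm}

The theorem to be proved in this paper is the following.

\begin{thm}[{\cite[Theorem~1.4]{KY}}]\label{thm:main}
Let $u\in\cH_I$ have Fourier support $S$.
Then $u$ solves \eqref{E} if and only if it is stationary and of one of the following types.
\begin{enumerate}
\item[(i)] $S$ lies on a line through the origin.
\item[(ii)] $S$ spans a plane $P$, with unit normal $\e$, and either
\begin{enumerate}
\item[(a)] $u$ is everywhere parallel to $\e$, or
\item[(b)] $u=u^\parallel+\big(Q(\omega)-\langle Q(\omega)\rangle\big)\e$ for a real polynomial $Q$.
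Here $u^\parallel\in\cH$ takes values in $P$ and has at least four frequencies, all on a circle $\{n\in P:|n|=\lambda\}$, and $\omega$ is defined by $\nabla\times u^\parallel=\lambda\omega\e$.
\end{enumerate}
\item[(iii)] $S$ spans $\R^3$ and lies on a sphere about the origin, and $u$ is a Beltrami flow.
\end{enumerate}
\end{thm}

Let us compare our proof with the earlier ones.
All of them rest on the observation of \cite{EHS} that an interaction producing a frequency outside $S$ must be cancelled by another interaction.
The proofs in \cite{EHS,KY} work inward from the boundary of the convex hull of the support.
They show that its vertices are equidistant from the origin, that its edges carry no other frequencies, and that no two vertices interact.
The remaining frequencies are then excluded by means of Minkowski functionals, two nested ones being needed in 3D.
We proceed as follows instead.

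\begin{itemize}
\item
In Section~\ref{sec:two} we maximize $n\cdot m$ over suitable pairs of frequencies (Proposition~\ref{prop:max}).
This one argument, which consists of three dot-product inequalities, replaces the inward procedure in both 2D and 3D.
A dot product with one \emph{fixed} frequency is maximized in an auxiliary step of \cite[Proposition~3.1]{KY}; what makes our argument work is that both frequencies vary.

\item
In Section~\ref{sec:2D} we find the polynomial $Q$.
The ideas of subtracting powers of the vorticity and of following a chain of frequencies come from \cite[Lemmas~3.2 and~3.3]{KY}, where all the outermost coefficients are computed and then removed layer by layer.
We subtract the whole polynomial at the start, after which a single nonzero coefficient gives a contradiction.
Comparing leading terms of Poisson brackets is a classical device in the study of centralizers; see, e.g., \cite{ML}.

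\item
In Section~\ref{sec:3D} we produce a Beltrami mode.
Here we keep the idea of \cite[Section~4]{KY} of going around a face of the convex hull and measuring a spherical area.
We apply it to one scalar, the ratio of the two helical amplitudes of a mode (for the helical decomposition see \cite{CM,W}).
In this form it is needed once rather than twice, with no rotation operators and no separate treatment of linearly polarized modes or of frequencies inside an edge.
\end{itemize}

No result of the cited papers is assumed.
Besides elementary facts about ODEs and convex polyhedra, we use only Girard's formula: a convex polygon on the unit sphere with exterior angles $\phi_1,\dots,\phi_r$ has area $2\pi-\sum_j\phi_j$.

\section{Interaction of modes and an extremal pair}\label{sec:two}

In this section, we reduce the problem to a single time, compute the interaction of two modes, and prove our main tool, Proposition~\ref{prop:max}.

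\begin{defn}
Let $u\in\cH$.
We call $u$ \emph{confined} if $\spec N(u)\subset\spec u$.
Two frequencies of $u$ \emph{interact} if they are not parallel and their term in \eqref{N} is nonzero.
For $\mu\in\R$, a frequency $n$ of $u$ is \emph{$\mu$-Beltrami} if $in\times u_n=\mu u_n$, and it is \emph{Beltrami} if this holds for some $\mu$.
\end{defn}

\begin{rem}\label{rem:time}
Let $u\in\cH_I$ solve \eqref{E} and have Fourier support $S$.
The coefficients $u_n$, $n\in S$, solve a polynomial system of ODEs, so they are analytic in $t$.
Hence there is a time $t_0$ with $\spec u(t_0)=S$, and $u(t_0)$ is confined by \eqref{E}.
If moreover $N(u(t_0))=0$, then $u$ is stationary, by uniqueness for this system.
\end{rem}

Let $P$ be a plane through the origin with unit normal $\e$.
A divergence-free field $u$, possibly complex, with frequencies in $P\setminus\{0\}$ can be written uniquely as
\begin{equation}\label{coord}
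u=\e\times\nabla\psi+\theta\e,\qquad\text{that is,}\qquad u_n=i\psi_n\,\e\times n+\theta_n\e,
\end{equation}
where the scalars $\psi,\theta$ have frequencies in $P\setminus\{0\}$.
Put $[n,m]:=\e\cdot(n\times m)$, and for scalars with frequencies in $P$ put
\begin{equation}\label{bracket}
\{f,g\}:=(\e\times\nabla f)\cdot\nabla g=-\sum_{n,m}[n,m]f_ng_me^{i(n+m)\cdot x}.
\end{equation}
Then we have the familiar formulas
\begin{align}
\nabla\times u&=-\e\times\nabla\theta+(\Delta\psi)\e,\label{curl}\\
N(u)&=\e\times\nabla\Delta^{-1}\{\psi,\Delta\psi\}+\{\psi,\theta\}\e.\label{Nplane}
\end{align}
Indeed, taking $\e=(0,0,1)$ we have $u=(-\partial_2\psi,\partial_1\psi,\theta)$, which gives \eqref{curl}.
With $v=\e\times\nabla\psi$ we have $(u\cdot\nabla)u=(v\cdot\nabla)v+\{\psi,\theta\}\e$, and the horizontal field $(v\cdot\nabla)v$ has curl $\{\psi,\Delta\psi\}\e$.
This gives \eqref{Nplane}.

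Part (i) of the next lemma is \cite[Lemma~2.1]{KY} in these variables.

\begin{lem}\label{lem:two}
Let $n,m$ be non-parallel frequencies of $u\in\cH$, and write $u_n,u_m$ as in \eqref{coord} with $P$ the plane spanned by $n,m$.
\begin{enumerate}
\item[(i)] $n$ and $m$ do not interact if and only if
\[
\psi_n\psi_m(|n|^2-|m|^2)=0\qquad\text{and}\qquad\psi_n\theta_m=\psi_m\theta_n.
\]
\item[(ii)] $n$ is $\mu$-Beltrami if and only if $|\mu|=|n|$ and $\theta_n=-\mu\psi_n$.
\item[(iii)] If $n$ is $\mu$-Beltrami, then $n$ and $m$ interact if and only if $m$ is not $\mu$-Beltrami.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply \eqref{Nplane} and \eqref{bracket} to $u_ne^{in\cdot x}+u_me^{im\cdot x}$.
By \eqref{curl}, $n$ is $\mu$-Beltrami exactly when $-\theta_n=\mu\psi_n$ and $-|n|^2\psi_n=\mu\theta_n$.
The first equation forces $\psi_n\neq0$, because $u_n\neq0$, and (ii) follows.
In the situation of (iii), the second condition in (i) becomes $\theta_m=-\mu\psi_m$.
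This forces $\psi_m\neq0$, and the first condition then becomes $|m|=|\mu|$.
\end{proof}

\begin{prop}\label{prop:max}
Let $u\in\cH$ be confined, and suppose that $S=\spec u$ does not lie on a line.
Let $A\subset S$ be a nonempty symmetric set whose elements have length $\lambda=\max_{k\in S}|k|$.
Suppose that non-parallel frequencies $n\in A$ and $m\in S$ interact exactly when $m\notin A$.
Then $A=S$.
\end{prop}

\begin{proof}
Suppose $A\neq S$, and call $(n,m)\in A\times(S\setminus A)$ \emph{admissible} if $n$ and $m$ are not parallel.
Admissible pairs exist, since otherwise $S$ would lie on a line.
Choose one for which $n\cdot m$ is largest.

As $(n,-m)$ is also admissible, we have $n\cdot m\geq0$.
Thus $|n+m|>\lambda$, and so $N(u)_{n+m}=0$.
Since $n$ and $m$ interact, there must be another interacting pair $\{n',m'\}$ with $n'+m'=n+m$.
Neither of its members equals $n$, and one of them, say $m'$, is not in $A$.
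Because $n\cdot(n-k)>0$ for all $k\in S\setminus\{n\}$,
\[
n\cdot m'-n\cdot m=n\cdot(n-n')>0,\qquad n\cdot n'-n\cdot m=n\cdot(n-m')>0.
\]
By the first inequality $(n,m')$ is not admissible, so $m'=cn$, necessarily with $c<1$.
By the second, $(n,n')$ is not admissible.
But $n'$ is not parallel to $m'=cn$, so $n'\in A$.
Therefore $(n',m')$ is admissible, and yet
\[
n'\cdot m'-n\cdot m=(n-m')\cdot(n-n')=(1-c)\,n\cdot(n-n')>0.
\]
This contradicts the choice of $(n,m)$.
\end{proof}

We shall also use leading terms.
Order a plane $P$ lexicographically with respect to some linear coordinates; this total order $\succ$ is compatible with addition.
The \emph{leading frequency} of $f\neq0$ is the largest element of $\spec f\subset P$.
If $f$ and $g$ have leading frequencies $n$ and $m$, then \eqref{bracket} shows that
\begin{equation}\label{lead}
\{f,g\}_{n+m}=-[n,m]f_ng_m,\qquad\{f,g\}_k=0\quad\text{for }k\succ n+m.
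\end{equation}
In particular, $\{f,g\}$ has leading frequency $n+m$ if and only if $n$ and $m$ are not parallel.

\section{Classification in the planar case}\label{sec:2D}

The goal of this section is the following.

\begin{prop}\label{prop:planar}
A solution $u\in\cH_I$ of \eqref{E} whose Fourier support spans a plane $P$ is stationary and of type {\rm(ii)}.
\end{prop}

Write $u$ as in \eqref{coord}, with $\psi$ and $\theta$ real.
By \eqref{Nplane}, the horizontal part $u^\parallel=\e\times\nabla\psi$ solves \eqref{E} on its own, so it is a 2D Euler flow, and
\begin{equation}\label{transport}
\partial_t\theta+\{\psi,\theta\}=0.
\end{equation}
We treat the two parts in turn.

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Regard the flow as a solution \eqref{coord} with $\theta=0$, and work at the time $t_0$ of Remark~\ref{rem:time}.
By Lemma~\ref{lem:two}(i), non-parallel frequencies interact exactly when their lengths differ.
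Unless the frequencies lie on a line, Proposition~\ref{prop:max} applies to the set $A$ of all longest frequencies and shows that they lie on a circle.
In both cases no two frequencies interact, so the flow is stationary.
\end{proof}

\begin{lem}\label{lem:vertical}
Let $\psi$ be real and independent of $t$, with at least four frequencies, all on a circle in $P$ about the origin.
Let $\theta$ be a real solution of \eqref{transport} with frequencies in a fixed finite subset of $P$.
Then $\theta=R(\psi)$ for a real polynomial $R$ independent of $t$.
\end{lem}

\begin{proof}
Let $n,n'\in\spec\psi$ be neighbors on the circle.
They form a basis of $P$, since $\spec\psi$ is symmetric and has at least four points.
Call $a+b$ the \emph{level} of $an+bn'$, and order $P$ lexicographically by $(a+b,a)$.
The other frequencies of $\psi$ lie on the same side of the chord $[n,n']$ as the origin, so they have level less than $1$.
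In particular, $\psi^j$ has leading frequency $jn$ for $j=0,1,2,\dots$.

Fix an integer $d\geq0$ exceeding the levels of all frequencies of $\theta$.
Choosing $c_d(t),\dots,c_0(t)\in\C$ in this order, we can arrange that
\[
f:=\theta-\sum_{j=0}^dc_j(t)\psi^j\qquad\text{has no frequency in }\{0,n,2n,\dots\}.
\]
Each $c_j$ is a fixed linear combination of the coefficients of $\theta$, hence differentiable.
Since $\{\psi,\psi^j\}=0$,
\begin{equation}\label{eq:f}
\partial_tf+\{\psi,f\}=-\sum_{j=0}^dc_j'(t)\psi^j.
\end{equation}
Suppose $f\not\equiv0$.
Let $m$ be the largest frequency that occurs in $f$ at any time, let $q$ be its level, and fix a time at which $f_m\neq0$.
We claim that \emph{$\{\psi,f\}\neq0$, and its leading frequency has level $q+1$ and is not a multiple of $n$.}

If $m$ is not parallel to $n$, this is \eqref{lead}.
Otherwise $m=qn$ with $q\notin\{0,1,2,\dots\}$.
Put $m_j=(q-j)n+jn'$, and let $j\geq0$ be the largest integer with $f_{m_j}\neq0$.
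The point $k=n'+m_j=n+m_{j+1}$ has level $q+1$, so only these two decompositions can contribute to $\{\psi,f\}_k$.
As $f_{m_{j+1}}=0$,
\[
\{\psi,f\}_k=-(q-j)\,\big(\e\cdot(n'\times n)\big)\,\psi_{n'}f_{m_j}\neq0.
\]
By \eqref{lead}, the leading frequency of $\{\psi,f\}$ therefore has level $q+1$ and differs from $n+m=(q+1)n$.
This proves the claim.

All frequencies of $\partial_tf$ have level at most $q$.
Hence the left side of \eqref{eq:f} is nonzero, and its leading frequency is not a multiple of $n$.
But the right side is zero or has leading frequency in $\{0,n,\dots,dn\}$, a contradiction.

Thus $f\equiv0$, and \eqref{eq:f} shows that the $c_j$ are constant.
Since $\theta$ and $\psi$ are real, we may take $R(s)=\sum_j(\operatorname{Re}c_j)s^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
If $\psi\equiv0$, then $\partial_t\theta=0$ and $u$ is of type (ii)(a).
Let $\psi\not\equiv0$.
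By Theorem~\ref{thm:2D}, $\psi$ is independent of $t$, and $\spec\psi$ lies on a line $L$ through the origin or on a circle about the origin.

Suppose $\spec\psi\subset L$, and order $P$ using coordinates the first of which vanishes on $L$.
Let $n$ be the leading frequency of $\psi$, and let $m$ be the largest frequency that occurs in $\theta$ at any time.
By symmetry $n\succ0$, and $m\notin L$ because $S\setminus L$ is nonempty and symmetric.
At a time when $\theta_m\neq0$, \eqref{transport} and \eqref{lead} show that $\partial_t\theta$ has the frequency $n+m\succ m$, which is impossible.

So $\spec\psi$ lies on a circle, of radius $\lambda$ say, and on no line through the origin.
Being symmetric, it has at least four points.
Lemma~\ref{lem:vertical} gives $\theta=R(\psi)$, and \eqref{curl} gives $\omega=-\lambda\psi$.
Since $\langle\theta\rangle=0$, the flow is of type (ii)(b) with $Q(s)=R(-s/\lambda)$.
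\end{proof}

\section{Classification in the 3D case}\label{sec:3D}

In this section we prove the following statement, in which time plays no role, and then complete the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:3D}
If $u\in\cH$ is confined and $S=\spec u$ spans $\R^3$, then $u$ is a Beltrami flow and $S$ lies on a sphere about the origin.
\end{prop}

Let $u$ be as in the proposition, and let $K$ be the convex hull of $S$.
This is a centrally symmetric polyhedron with the origin in its interior.
For $n\in S$ and a real unit vector $\e\perp n$, put $\hat n=n/|n|$ and
\begin{equation}\label{rho}
\rho_n(\e):=\frac{u_n\cdot(\e+i\,\hat n\times\e)}{u_n\cdot(\e-i\,\hat n\times\e)}
=\frac{\theta_n+|n|\psi_n}{\theta_n-|n|\psi_n}\in\C\cup\{\infty\},
\end{equation}
where $\psi_n,\theta_n$ are the components \eqref{coord} of $u_n$ with respect to $\e$.
Numerator and denominator do not both vanish, as $u_n\neq0$.
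By Lemma~\ref{lem:two}(ii),
\begin{equation}\label{rhoB}
n\text{ is Beltrami}\quad\Longleftrightarrow\quad\rho_n(\e)\in\{0,\infty\}.
\end{equation}
If $\e'=(\cos\phi)\e+(\sin\phi)\hat n\times\e$ is the rotation of $\e$ about $n$ through the angle $\phi$, then $\e'\pm i\hat n\times\e'=e^{\mp i\phi}(\e\pm i\hat n\times\e)$.
Hence
\begin{equation}\label{turn}
\rho_n(\e')=e^{-2i\phi}\rho_n(\e).
\end{equation}
The proof of the proposition needs two lemmas.

\begin{lem}\label{lem:edge}
If $n,m$ are the endpoints of an edge $E$ of $K$, and $\e$ is a unit vector orthogonal to both, then $\rho_n(\e)=\rho_m(\e)$.
\end{lem}

\begin{proof}
Take a linear functional $\ell$ with $\ell=1$ on $E$ and $\ell<1$ on $K\setminus E$, and put $u_E=\sum_{k\in S\cap E}u_ke^{ik\cdot x}$.
By \eqref{N}, $N(u_E)$ is the part of $N(u)$ with frequencies in $\{\ell=2\}$.
It vanishes because $u$ is confined.
Writing $u_E=\e\times\nabla\psi+\theta\e$, we get from \eqref{Nplane}
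\[
\{\psi,\Delta\psi\}=\{\psi,\theta\}=0.
\]
If $\psi=0$, both ratios equal $1$.
Otherwise, order the plane $\e^\perp$ and let $k$ be the leading frequency of $\psi$.
Any $g$ with $\spec g\subset E$ and $\{\psi,g\}=0$ is a constant multiple of $\psi$.
Indeed, if $h=g-(g_k/\psi_k)\psi$ were nonzero, its leading frequency would lie in $E\setminus\{k\}$ and so would not be parallel to $k$; then $\{\psi,g\}=\{\psi,h\}\neq0$ by \eqref{lead}.

Thus $\theta=\kappa\psi$ and $\Delta\psi=\sigma\psi$ for constants $\kappa,\sigma$.
The first identity gives $\psi_n,\psi_m\neq0$, and the second then gives $|n|=|m|$.
Both ratios equal $(\kappa+|n|)/(\kappa-|n|)$.
\end{proof}

\begin{lem}\label{lem:vertex}
Every vertex of $K$ is Beltrami.
\end{lem}

\begin{proof}
Suppose that some vertex is not Beltrami.
Any two vertices are joined by a path of edges, so by \eqref{rhoB} and Lemma~\ref{lem:edge} no vertex is Beltrami.
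All the ratios \eqref{rho} at vertices are then finite and nonzero.

Take a face of $K$, with vertices $n_1,\dots,n_r$ listed counterclockwise as seen from outside and indexed modulo $r$.
Its radial projection onto the unit sphere is a convex spherical polygon; let $\phi_j$ be the exterior angle at $\hat n_j$.
The unit vector $\e_j$ in the direction of $n_j\times n_{j+1}$ is normal to the side from $\hat n_j$ to $\hat n_{j+1}$, so $\e_j$ is the rotation of $\e_{j-1}$ about $n_j$ through $\phi_j$.
By \eqref{turn} and Lemma~\ref{lem:edge},
\[
\rho_{n_j}(\e_j)=e^{-2i\phi_j}\rho_{n_j}(\e_{j-1})=e^{-2i\phi_j}\rho_{n_{j-1}}(\e_{j-1}).
\]
Multiplying over $j$ gives $\sum_j\phi_j\in\pi\mathbb{Z}$.
The area $2\pi-\sum_j\phi_j$ of the polygon is therefore a positive integer multiple of $\pi$.

The projected faces tile the sphere, whose area is $4\pi$, so $K$ has at most four faces.
But the faces of $K$ come in parallel pairs, and two such pairs cannot enclose a bounded region of $\R^3$.
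This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:3D}]
A frequency of maximal length $\lambda$ is a vertex of $K$.
By Lemma~\ref{lem:vertex} it is $\mu$-Beltrami for some $\mu$, and $|\mu|=\lambda$.
Let $A$ be the set of all $\mu$-Beltrami frequencies of $u$.
It is symmetric because $u$ is real, and by Lemma~\ref{lem:two}(ii),(iii) it satisfies the other hypotheses of Proposition~\ref{prop:max}.
Hence $A=S$.
This says that $\nabla\times u=\mu u$ and that all frequencies have length $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ lies on a line through the origin, then $N(u)=0$, so $u$ is a solution exactly when it is stationary.

If $S$ spans a plane, necessity is Proposition~\ref{prop:planar}.
Conversely, for a field of type (ii) either $\psi=0$, or $\Delta\psi=-\lambda^2\psi$ and $\theta$ is a polynomial in $\psi$.
In both cases $N(u)=0$ by \eqref{Nplane}.

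Finally, let $S$ span $\R^3$.
A Beltrami flow satisfies $(u\cdot\nabla)u=\nabla|u|^2/2$, so $N(u)=0$ and it is a stationary solution.
Conversely, let $u$ be a solution and take $t_0$ as in Remark~\ref{rem:time}.
By Proposition~\ref{prop:3D}, $u(t_0)$ is of type (iii).
Hence $N(u(t_0))=0$, and $u$ is stationary.
\end{proof}

\begin{rem}
Viscous and Coriolis terms are linear and create no new frequencies.
When they are added to \eqref{E}, a solution in $\cH_I$ is still confined, with $\spec u(t)=S$, outside a discrete set of times.
If $S$ spans $\R^3$, Proposition~\ref{prop:3D} shows that $u(t)$ is a Beltrami flow at those times, so $N(u)\equiv0$ and the evolution is linear.
This is the necessity part of case (iii) of the supplementary result \cite[Theorem~5.1]{KY}, whose planar cases we do not treat.
\end{rem}

\begin{thebibliography}{9}

\bibitem{CM}
P. Constantin and A. Majda,
\emph{The Beltrami spectrum for incompressible fluid flows},
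Comm. Math. Phys. \textbf{115} (1988), 435--456.

\bibitem{DS}
C. De Lellis and L. Sz\'ekelyhidi Jr.,
\emph{Dissipative continuous Euler flows},
Invent. Math. \textbf{193} (2013), 377--407.

\bibitem{EHS}
T. Elgindi, W. Hu and V. \v{S}ver\'ak,
\emph{On 2d incompressible Euler equations with partial damping},
Comm. Math. Phys. \textbf{355} (2017), 145--159; arXiv:1511.02530.

\bibitem{KY}
N. Kishimoto and T. Yoneda,
\emph{Characterization of three-dimensional Euler flows supported on finitely many Fourier modes},
J. Math. Fluid Mech. \textbf{24} (2022), no.~3, Paper No.~74.
Statement numbers refer to arXiv:2110.08039.

\bibitem{L}
Z. Liu,
\emph{On the classification of invariant Gaussian measures for the 2D Euler equation},
preprint (2026), arXiv:2608.01019.

\bibitem{ML}
L. Makar-Limanov,
\emph{Centralizers of rank one in the first Weyl algebra},
arXiv:2101.01138 (2021).

\bibitem{W}
F. Waleffe,
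\emph{The nature of triad interactions in homogeneous turbulence},
Phys. Fluids A \textbf{4} (1992), 350--363.

\end{thebibliography}

\end{document}
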